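# Least-squares reconstruction of oscillator states from a nearly minimal number of position measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many position measurements are needed to reconstruct the density matrix of a particle in a one-dimensional well. For a state of rank $r$ on the lowest $d$ levels, a constrained least-squares fit attains the trace-norm error $\epsilon$ from $O[(rd)^{3/2}\ln^{3/2}(2d)/\epsilon^2]$ events, and from $O(d^3/\epsilon^2)$ events for any rank. The required observational time does not grow with $d$. For $r\ge3$ and small $\epsilon$, no estimator and no predetermined choice of times can improve on this by more than logarithmic factors. The results hold for uniformly convex potentials and, in the semiclassical regime, for general single wells such as the Morse potential. They also improve the known bounds for optical homodyne tomography.

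## I. Introduction

The position distribution of a harmonic oscillator, recorded over half a period, determines its quantum state. This is the basis of homodyne tomography [1]. Molecular vibrations and trapped atoms are anharmonic, however, and their motion has no common period.

For such systems Leonhardt and Raymer [2] constructed sampling functions from regular and irregular wave functions. Their method must separate the transition frequencies, which for a Morse oscillator led to observational times of the order of a fractional revival [3]. Opatrný, Welsch, and Vogel [4] proposed least-squares inversion instead. Their simulations showed smaller errors and much shorter times, but they gave no bound on the conditioning of the matrix to be inverted. Recently Pineau, Ramos, and Taylor [5] proved that any time interval determines a pure state for a large class of potentials. This uniqueness theorem does not bound the statistical error.

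The number $N$ of events needed for the trace-norm error $\epsilon$ has been studied for harmonic oscillators truncated to $d$ levels. Artiles, Gill, and Guţă [6] bounded the sum of the squared pattern functions by $O(d^{7/3})$. After projection onto the density matrices, this gives $N=O(rd^{7/3}/\epsilon^2)$ for rank $r$, hence $O(d^{10/3}/\epsilon^2)$ in general. Classical-shadow analyses [7,8] also give polynomial bounds. Reference [7] obtains $O(d^{13/3}\ln d/\epsilon^2)$ and leaves lower bounds open. Nearly optimal homodyne rates are known for single-mode Gaussian states [9]. We know of no sharp rate in $r$ and $d$ for general states, nor of a finite-time bound uniform in $d$ for anharmonic motion.

Here we supply both. We prove that least-squares inversion, suitably weighted, has a condition number independent of $d$ after a fixed time. We then show that, up to logarithms and for $r\geq3$ and small $\epsilon$, the necessary and sufficient number of events is

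$$N\sim (rd)^{3/2}/\epsilon^2 .$$

Several ideas are borrowed. The stability proof extends the bilinear identities of the free Schrödinger equation [10,11] by a positive-commutator argument in the manner of Mourre. The nonconvex case uses the compactness–uniqueness method of control theory [12] and microlocal defect measures. Using positivity to exploit low rank follows Refs. [13,14].

Section II defines the estimator, Sec. III treats the observational time, and Sec. IV the statistical error. Section V summarizes the results. The longer proofs are in Apps. A–D.

## II. Sampling functions

Let $H=\hat p^2/2+U(\hat x)$, with $\hbar=1$ and $U$ known. Denote the real eigenfunctions and the energies by $\psi_n$ and $E_n$, $n=0,1,\dots$. Let $P$ project onto the span $\mathcal H_d$ of the first $d$ eigenfunctions. The trace, Hilbert–Schmidt, and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$.

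For a Hermitian trace-class operator $\Delta$ put $\Delta(t)=e^{-iHt}\Delta e^{iHt}$ and

$$p_\Delta(x,t)=\langle x|\Delta(t)|x\rangle,\qquad \chi_\Delta(k,t)=\int dx\,e^{-ikx}p_\Delta(x,t).$$

We measure the misfit of position distributions by

$$Q_\Lambda(\Delta)=\frac1{2T}\int_0^Tdt\int_{-\Lambda}^{\Lambda}dk\,|k|\,|\chi_\Delta(k,t)|^2,\qquad Q=Q_\infty, \tag{1}$$

and write $Q_\Lambda(\cdot,\cdot)$ for the associated bilinear form.

Each event uses a fresh copy of the state $\varrho$. A time $t_i$ is drawn uniformly from $[0,T]$, and the position is measured. The recorded value $x_i$ may contain an independent additive error $\xi$ with known $\phi(k)=\mathbb E e^{-ik\xi}$. We assume $|\phi(k)|\ge w>0$ for $|k|\le\Lambda$. Perfect detection corresponds to $w=1$.

### A. Harmonic oscillators

For $U=x^2/2$, the function $\chi_\Delta(k,t)$ is the phase-space characteristic function in polar coordinates. Plancherel's theorem then gives $Q(\Delta)=\|\Delta\|_2^2$ for $T=\pi$. With the weight $|k|$, the least-squares problem is perfectly conditioned. For $T<\pi$ a sector of the plane is missed, and no lower bound uniform in $d$ is possible.

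### B. Anharmonic systems

We consider two classes of potentials.

**(a) Convex wells.** Here $U\in C^2$, $U(0)=U'(0)=0$, and $|U''-1|\le\gamma<1$. Any potential whose curvature lies between two positive constants has this form in suitable units. The dimension $d$ is arbitrary, and $T>\pi/(1-\gamma)$.

**(b) Single wells.** Here $U(x)=a^{-2}u(ax)$, where $u$ is smooth, $u(0)=u'(0)=0$, $u''(0)>0$, and $u,u'$ grow at most exponentially. We fix $0<\mathcal E<\liminf_{|q|\to\infty}u(q)$ such that $\{u\le\mathcal E\}$ is an interval whose only critical point is $0$. The space $\mathcal H_d$ contains all levels with $E_n\le\mathcal E/a^2$, and $a$ is sufficiently small. We require $T>\tau$, where $\tau$ is the supremum of the classical periods in $u$ at energies up to $\mathcal E$.

Positive constants $c,C$ depend only on $(\gamma,T)$ or on $(u,\mathcal E,T)$, and never on $d$, $r$, or $a$.

To each event we assign the matrix of sampling functions

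$$Y_i=Pe^{iHt_i}K(\hat x-x_i)e^{-iHt_i}P,\qquad K(y)=\frac12\int_{-\Lambda}^\Lambda dk\,\frac{|k|\,e^{iky}}{\phi(k)} . \tag{2}$$

Since $\mathbb E[e^{-ikx_i}|t_i]=\phi(k)\chi_\varrho(k,t_i)$, every Hermitian $\Delta$ on $\mathcal H_d$ satisfies

$$\mathbb E\,{\rm Tr}(Y_i\Delta)=Q_\Lambda(\varrho,\Delta). \tag{3}$$

With $\bar Y=N^{-1}\sum_iY_i$, the reconstructed state is

$$\tilde\varrho=\arg\min_\sigma\,\big[Q_\Lambda(\sigma)-2\,{\rm Tr}(\bar Y\sigma)\big], \tag{4}$$

where $\sigma$ runs over the density matrices on $\mathcal H_d$. This is the least-squares method of Ref. [4] with the weight $|k|$ and the positivity constraint added. It does not use the rank of $\varrho$.

## III. Observational time

Let $f(X,s)=\langle X+s/2|\Delta(t)|X-s/2\rangle$, so that $\|f\|=\|\Delta\|_2$. With $k=-i\partial_X$, the von Neumann equation is

$$\partial_tf=-k\,\partial_sf-iVf,\qquad V=U(X+s/2)-U(X-s/2).$$

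The unitary Fourier transform of $f$ in $X$ equals $\chi_\Delta/\sqrt{2\pi}$ at $s=0$. Let $\theta(k,s)$ be a real multiplier that is smooth except for a jump at $s=0$. Integration by parts in $s$ gives

$$\frac d{dt}\langle f,\theta f\rangle=\int\frac{dk}{2\pi}\,k\,[\theta(k,0^+)-\theta(k,0^-)]\,|\chi_\Delta|^2+\big\langle f,(k\,\partial_s\theta+i[V,\theta])f\big\rangle . \tag{5}$$

We apply this to finite combinations of eigenfunctions. Their kernels lie in $H^2$ with polynomial weights, and $Vf$ and $(\partial_XV)f$ are square integrable (App. A). This justifies Eq. (5) for the three multipliers used below.

### A. Convex wells

Choose $\theta=-\arctan(k/s)$. The first term on the right of Eq. (5) is then $-\frac12\int dk\,|k||\chi_\Delta|^2$, and $k\,\partial_s\theta=k^2/(k^2+s^2)$. To evaluate the commutator we write

$$\theta=-\frac{{\rm sgn}\,s}{2i}\ {\rm p.v.}\!\int\frac{dy}{y}\,e^{-|sy|}e^{iky}.$$

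The operator $e^{iky}$ translates $X$ by $y$. Therefore

$$(i[V,\theta]f)(X,s)=\int dy\,\frac{|s|}2e^{-|sy|}\;\overline{U''}\;f(X+y,s), \tag{6}$$

where

$$\overline{U''}=\frac{V(X+y,s)-V(X,s)}{sy}=\int_0^1d\alpha\int_{-1/2}^{1/2}d\beta\;U''(X+\alpha y+\beta s).$$

If $\overline{U''}$ is replaced by $1$, the operator (6) is the multiplier $s^2/(k^2+s^2)$. The remainder $R$ has a kernel bounded by $\frac\gamma2|s|e^{-|sy|}$, so $\|R\|_\infty\le\gamma$ by Young's inequality. Hence $k\,\partial_s\theta+i[V,\theta]=1+R$, and Eq. (5) integrates to

$$T\,Q(\Delta)=T\|\Delta\|_2^2+\int_0^Tdt\,\langle f,Rf\rangle-\langle f,\theta f\rangle\Big|_0^T .$$

Because $|\theta|\le\pi/2$, we obtain the following.

**Result 1.** *In class (a), every Hermitian trace-class $\Delta$ obeys*

$$\big|Q(\Delta)-\|\Delta\|_2^2\big|\le(\gamma+\pi/T)\,\|\Delta\|_2^2 . \tag{7}$$

To pass from finite combinations to general $\Delta$, note that $\chi_\Delta$ is continuous in the trace norm. Fatou's lemma extends the upper bound on $Q$. The seminorm $Q^{1/2}$ is then continuous, and the lower bound extends too.

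The factor in Eq. (7) is below one for $T>\pi/(1-\gamma)$. No energy cutoff or condition on the transition frequencies is involved. At $\gamma=0$ the threshold is the exact one of Sec. II A.

### B. Single wells

Convexity can be dropped at the price of nonexplicit constants.

**Result 2.** *In class (b) there are $A,B>0$ such that, for all sufficiently small $a$ and all Hermitian $\Delta$ on $\mathcal H_d$,*

$$A\|\Delta\|_2^2\le Q(\Delta)\le B\|\Delta\|_2^2 . \tag{8}$$

The proof is in App. B. Its physical content is that $Q$ counts the crossings of pairs of classical trajectories, and any two trajectories in a well cross within one period. By Result 1, Eq. (8) also holds in class (a), with $A=1-\gamma-\pi/T$ and $B=2$.

For the Morse oscillator, $u=\frac12(e^{-q}-1)^2$, any cutoff below the dissociation value $\mathcal E=\frac12$ is allowed. The condition on the time is

$$T>2\pi/\sqrt{1-2\mathcal E}.$$

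This is independent of $a$, whereas the fractional-revival time of Ref. [3] grows as $2\pi/a^2$.

### C. Choice of the bandwidth

Now take $\theta=k\,{\rm sgn}\,s$ in Eq. (5). The jump term is $\pi^{-1}\int dk\,k^2|\chi_\Delta|^2$, and $i[V,\theta]=-{\rm sgn}(s)\,\partial_XV$. The functions $kf$ and $(\partial_XV)f$ are the kernels of $[\hat p,\Delta(t)]$ and $[U',\Delta(t)]$. For $\Delta$ on $\mathcal H_d$ it follows that

$$\frac1\pi\int_0^Tdt\int dk\,k^2|\chi_\Delta|^2\le\big(4\|\hat pP\|_\infty+2T\|U'P\|_\infty\big)\|\Delta\|_2^2 .$$

The bracket is at most $C\sqrt d$ (App. A), so $Q(\Delta)-Q_\Lambda(\Delta)\le C\sqrt d\,\Lambda^{-1}\|\Delta\|_2^2$. From now on we fix $\Lambda=C_0\sqrt d$, with $C_0$ so large that

$$Q_\Lambda(\Delta)\ge\tfrac12A\|\Delta\|_2^2\quad\text{on }\mathcal H_d . \tag{9}$$

Problem (4) is thus strongly convex, with condition number at most $2B/A$ for every $d$.

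## IV. Statistical error

### A. Sufficient number of events

**Result 3.** *In either class, let $\varrho$ be a state on $\mathcal H_d$ of rank at most $r\le d$. The estimator (4) satisfies*

$$\mathbb E\|\tilde\varrho-\varrho\|_1\le\frac Cw\min\left\{\sqrt{\frac{(rd)^{3/2}\ln^{3/2}(2d)}N},\ \sqrt{\frac{d^3}N}\right\}. \tag{10}$$

The proof is in App. C. The second bound has the order required of any measurement on single copies, even an adaptive one [15]. For general mixed states, position measurements are therefore optimal among single-copy measurements up to a constant factor. The choice $\gamma=0$, $T=2\pi$ is homodyne tomography with uniformly random phase. There Eq. (10) lowers the exponent of $d$ from $10/3$ to $3$ in general, and from $7/3$ to $3/2$ at fixed rank.

### B. Necessary number of events

**Result 4.** *In either class, let $d\ge30$, $3\le r\le d$, and $\epsilon\le1/20$. Let the position be measured perfectly at arbitrary predetermined times $t_1,\dots,t_N\in\mathbb R$. Suppose that some estimator has trace-norm error at most $\epsilon$ with probability at least $2/3$, for every state on $\mathcal H_d$ of rank at most $r$. Then*

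$$N\ge\frac{c\,r^2d}{\epsilon^2\big[\epsilon^2+\sqrt{(r+\ln d)/d}\,\big]} . \tag{11}$$

The proof is in App. D, and it also covers times drawn at random. For $\epsilon\le(r/d)^{1/4}$ and $r\ge\ln d$, Eq. (11) reads $N\ge c(rd)^{3/2}/\epsilon^2$. For smaller $r$ it loses at most a factor $\sqrt{\ln d}$. In this range of $\epsilon$, neither longer observation nor another estimator, such as maximum likelihood, can improve on Eq. (10) beyond logarithms.

Measurements in uniformly random bases need only $O(r^2d/\epsilon^2)$ events [14]. The additional factor $\sqrt{d/r}$ has a simple origin. A coherence between a low and a high level is visible only where their wave functions overlap, which is a fraction $\sqrt{r/d}$ of the well.

### C. Data smearing and truncation

Gaussian smearing of width $\sigma_x$ gives $w=\exp(-C_0^2d\,\sigma_x^2/2)$. A resolution of order $d^{-1/2}$ thus changes only the constant in Eq. (10).

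In class (a) the true state need not have low rank or lie in $\mathcal H_d$. For any state $\varrho_0$ of rank at most $r$ on $\mathcal H_d$, App. C bounds $\mathbb E\|\tilde\varrho-\varrho_0\|_1$ by the right side of Eq. (10) plus the systematic error $C\sqrt r\,\|\varrho-\varrho_0\|_2$.

## V. Summary and conclusions

We have given finite-sample guarantees for least-squares reconstruction from time-dependent position measurements.

(i) The inversion is stable uniformly in the number of levels. A time exceeding $\pi/(1-\gamma)$ suffices for convex wells, and one exceeding the longest classical period suffices for semiclassical single wells.

(ii) A state of rank $r$ is recovered from $(rd)^{3/2}/\epsilon^2$ events, up to logarithms. For full rank the order is $d^3/\epsilon^2$, without logarithms.

(iii) These rates are optimal for every potential in the two classes, in the range stated after Eq. (11).

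(iv) Some cases remain open. The lower bound does not treat $r\le2$ or adaptive times, and it does not match the upper bound for $\epsilon\gg(r/d)^{1/4}$. Result 2 is asymptotic in $a$ and excludes levels arbitrarily close to dissociation, so it does not certify the particular simulations of Ref. [4]. Damping and timing errors are not included.

## Appendix A: Bounds on the eigenfunctions

In class (b), Weyl's law gives $c\le da^2\le C$. In both classes, therefore, $0\le U\le Cx^2$ for $x^2\le d$. Dirichlet conditions at $x=\pm\sqrt{n+1}$ and the min–max principle yield

$$E_n\le C(n+1),\qquad n<d. \tag{A1}$$

A unit vector $\psi\in\mathcal H_d$ has $\|\psi'\|^2\le2E_{d-1}$ and $|\psi(x)|^2\le\|\psi\|\|\psi'\|$. Maximizing over $\psi$ gives

$$\|\hat pP\|_\infty\le C\sqrt d,\qquad \sum_{n<d}\psi_n(x)^2\le C\sqrt d . \tag{A2}$$

If $U-E_n\ge\mu^2/2$ on $[x_0,\infty)$, the maximum principle applied to $\psi_n''=2(U-E_n)\psi_n$ shows that

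$$\psi_n(x)^2\le\sqrt{2E_n}\,e^{-2\mu(x-x_0)},\qquad x\ge x_0. \tag{A3}$$

The same holds on the left.

In class (b), choose $\mathcal E'>\mathcal E$ such that $I=\{u\le\mathcal E'\}$ is still a compact interval with no further critical point. Then $U\ge cx^2$ for $ax\in I$, and $U-E_n\ge c/a^2$ otherwise. In class (a), $U\ge cx^2$ everywhere. In both cases

$$U(x)-E_n\ge c\min(x^2,d)\quad\text{if }x^2\ge C(n+1),\ n<d. \tag{A4}$$

In class (a), the inequality $U'^2\le CU$ gives $\|U'P\|_\infty\le C\sqrt d$. In class (b), Eq. (A3) gives

$$\psi_n^2\le Ca^{-1}\exp[-c\,{\rm dist}(ax,I)/a^2].$$

For small $a$ this dominates the growth of $u$ and $u'$, and the same bound on $U'P$ follows. In both classes $\psi_n$, $\psi_n'$, $U\psi_n$, and $U'\psi_n$ decay exponentially.

Finally, choose a smooth $u_0$ that equals $u$ near $I$, exceeds $\mathcal E'$ outside $I$, and equals $q^2/2$ for large $|q|$. With $U_0=a^{-2}u_0(ax)$, the decay estimate gives

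$$\|(U-U_0)P\|_\infty\le Ce^{-c/a^2}. \tag{A5}$$

## Appendix B: Stability for single wells

Replace $U$ by $U_0$ in the commutator of Sec. III A. The error is at most $2\pi\|(U-U_0)P\|_\infty\|\Delta\|_2^2$, and $\|R\|_\infty\le\sup|u_0''-1|$. This proves the upper bound in Eq. (8).

Suppose the lower bound fails. Then there is a sequence $h=a^2\to0$ with $\|\Delta_h\|_2=1$ and $Q(\Delta_h)\to0$. We pass to subsequences as needed.

Put $q=aX$, and rename $s/a$ and $k/a$ as $s$ and $k$. This preserves $\|f\|$, $Q$, and the form of Eq. (5). With $v=-i\partial_s$, define

$$z=(q,v),\qquad\zeta=(k,s),\qquad z_\pm=(q_\pm,v_\pm)=(q\pm hs/2,\ v\pm hk/2).$$

The operators $z_\pm$ represent left and right multiplication of $\Delta$ by $(a\hat x,a\hat p)$. By Eq. (A5),

$$i\partial_tf=\ell^{\rm W}f+O(h^\infty),\qquad\ell=kv+h^{-1}[u_0(q_+)-u_0(q_-)], \tag{B1}$$

where W denotes Weyl quantization. We write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$.

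*1. Localization.* Let $\Omega=\{v^2/2+u(q)\le\mathcal E\}$, and let $\eta\in C_c^\infty(\mathbb R^2)$ equal one near $\Omega$. The $\psi_n$ with $n<d$ are $O(h^\infty)$ quasimodes for $U_0$. The semiclassical elliptic estimate [16] therefore gives $[1-\eta^{\rm W}(a\hat x,a\hat p)]\psi_n=O(h^\infty)$. As $d=O(1/h)$,

$$f=[\eta(z_+)\eta(z_-)]^{\rm W}f+O(h^\infty). \tag{B2}$$

Appendix A also gives $\|qf\|+\|vf\|\le C$.

*2. The weak limit vanishes.* Let $W_h(z,t)$ be the unitary Fourier transform of $f$ in $s$, that is, the Wigner function. By Eq. (B1), its pairings with Schwartz functions are equicontinuous in $t$. We may thus assume that $W_h(t)$ converges weakly in $L^2$ to $W(t)$ for every $t$. The limit is weakly continuous and solves

$$\partial_tW+v\,\partial_qW-u_0'\,\partial_vW=0.$$

Equation (B2) gives $W=\eta^2W$, so $W$ has compact support. Its moments $M_j=\int dv\,v^jW$ obey the hydrodynamic hierarchy (cf. Ref. [17])

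$$\partial_tM_j+\partial_qM_{j+1}+j\,u_0'M_{j-1}=0 .$$

Since $\|vW_h\|\le C$, the functions $\int dv\,W_h=\sqrt{2\pi}f(q,0)$ converge weakly to $M_0$. Then $Q(\Delta_h)\to0$ forces $M_0=0$. The hierarchy and the compact support give $M_j=0$ for all $j$, so $W=0$. The operator $\langle\zeta\rangle^{-1}\langle z\rangle^{-1}$ is compact, and hence

$$\|\langle\zeta\rangle^{-1}f(t)\|\to0\quad\text{for every }t\in[0,T]. \tag{B3}$$

*3. The limiting measure.* Let $\kappa=\langle\zeta\rangle/\langle h\zeta\rangle$. Let $S^j$ consist of the symbols $b$ with $|\partial_z^\alpha\partial_\zeta^\beta b|\le C_{\alpha\beta}\kappa^{j-|\beta|}$ uniformly in $h$. The metric $dz^2+\kappa^{-2}d\zeta^2$ is uniformly slowly varying and temperate, so the Weyl calculus [18] gives the following facts.

- Symbols in $S^0$ define bounded operators, which are bounded below by $-C\kappa^{-1}$ if the symbol is nonnegative.
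- For symbols in $S^i$ and $S^j$, the operator product corresponds to the pointwise product modulo $S^{i+j-1}$.
- The commutator corresponds to the Poisson bracket modulo $S^{i+j-2}$.

The symbol $\ell$ is the sum of $kv+qs$, whose commutators are given exactly by Poisson brackets, and a symbol in $S^1$. Since $\kappa^{-1}\le\langle\zeta\rangle^{-1}+h$, Eq. (B3) shows that operators with symbols in $S^{-1}$ send $f(t)$ to zero in the limit. We call them negligible.

Hamilton's equations for $\ell$ are

$$\dot q=v,\quad\dot v=-\tfrac12[u_0'(q_+)+u_0'(q_-)],\quad\dot s=k,\quad\dot k=-\overline{u''}\,s,$$

with $\overline{u''}=\int_{-1/2}^{1/2}d\beta\,u_0''(q+\beta hs)$. Put $h\zeta=\lambda(\cos\vartheta,\sin\vartheta)$. The equations then define a smooth flow $\Phi_t$, independent of $h$, on $\mathcal B=\{(z,\lambda,\vartheta):\lambda\ge0\}$. In particular,

$$\dot\vartheta=\cos^2\vartheta+\overline{u''}\sin^2\vartheta .$$

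For $\lambda>0$, the points $z_\pm$ follow two distinct classical trajectories. For $\lambda=0$, the flow describes one trajectory and the direction of a tangent vector.

Let $\varphi(\zeta)$ be smooth and nonnegative, zero near the origin, and one for $|\zeta|\ge1$. If $b\in C_c^\infty(\mathcal B)$, then $b\varphi\in S^0$. The first fact above and a diagonal argument yield a positive measure $\mu$ for which

$$\langle f(t),(b\varphi)^{\rm W}f(t)\rangle\to\int b\circ\Phi_t\,d\mu \tag{B4}$$

at $t=0$. By Eq. (B2), $\mu$ is a probability measure on the compact invariant set $\{z_\pm\in\Omega\}$.

To obtain Eq. (B4) at time $t$, differentiate $\langle f(t'),[(b\circ\Phi_{t-t'})\varphi]^{\rm W}f(t')\rangle$ in $t'$. The leading terms cancel, and the remainder is negligible and uniformly bounded. By Eq. (B2), the limit (B4) also holds for smooth $b$ without compact support, provided $b\varphi\in S^0$.

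*4. Crossings.* At a zero of $\sin\vartheta$ we have $\dot\vartheta=1$, so these zeros are isolated along every orbit. Every orbit with $z_\pm\in\Omega$ has such a zero in each closed time interval of length $\tau$.

For $\lambda>0$, the trajectory of higher (or equal) energy visits both of its turning points, and the other stays between them. Thus $q_+-q_-$ vanishes at some time.

For $\lambda=0$, the tangent vector solves $\ddot s=-u''(q(t))s$. If $q(t)$ is not constant, $\dot q$ is a solution with two zeros in the interval, and Sturm's separation theorem applies. If $q\equiv0$, then $s$ is harmonic with period at most $\tau$.

*5. Contradiction.* Use $\theta={\rm sgn}(s)\,k/\langle\zeta\rangle$ in Eq. (5). The time integral of the jump term is at most $2TQ(\Delta_h)/\pi$, which tends to zero. Because ${\rm sgn}\,s$ commutes with $V$, the other operator in Eq. (5) is, up to negligible terms,

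$$-\frac{|s|}{\langle\zeta\rangle}\left[\frac{k^2+\overline{u''}(1+s^2)}{\langle\zeta\rangle^2}\right]^{\rm W}.$$

Approximate $|\sin\vartheta|$ uniformly by smooth functions. Equations (B3) and (B4) show that the expectation of this operator tends to $\int G\circ\Phi_t\,d\mu$, where $G=-|\sin\vartheta|\,\dot\vartheta$.

By Fubini's theorem, $\mu\{\sin\vartheta\circ\Phi_t=0\}=0$ for almost every $t$. At such times $\langle f,\theta f\rangle$ tends to $\int\Theta\circ\Phi_t\,d\mu$, where $\Theta={\rm sgn}(\sin\vartheta)\cos\vartheta$. Choose two such times in $[0,T]$ with $t_2-t_1>\tau$. The integrated form of Eq. (5) becomes

$$0=\int d\mu\left[\Theta\circ\Phi_{t_2}-\Theta\circ\Phi_{t_1}-\int_{t_1}^{t_2}dt\;G\circ\Phi_t\right].$$

Along an orbit, $\dot\Theta=G$ between crossings, and $\Theta$ jumps by $+2$ at each crossing. The bracket is therefore twice the number of crossings. By step 4 it is at least $2$, a contradiction. This proves Result 2.

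## Appendix C: Calculation of the statistical error

Let $\varrho_0$ be a state of rank at most $r$ on $\mathcal H_d$. For Result 3, take $\varrho_0=\varrho$. Put $\Delta=\tilde\varrho-\varrho_0$ and $Z=\bar Y-\mathbb E\bar Y$. The operator $\Delta$ is traceless and has at most $r$ negative eigenvalues, so

$$\|\Delta\|_1\le2\sqrt r\,\|\Delta\|_2 . \tag{C1}$$

First-order optimality in Eq. (4) gives $Q_\Lambda(\tilde\varrho,\Delta)\le{\rm Tr}(\bar Y\Delta)$. With Eqs. (3), (8), and (9), this implies

$$\tfrac12A\|\Delta\|_2^2\le B\|\varrho-\varrho_0\|_2\|\Delta\|_2+{\rm Tr}(Z\Delta). \tag{C2}$$

Let $\Pi$ project onto $r$ leading eigenvectors of $M=\mathbb EY_1^2$, and put $S={\rm Tr}(\Pi M)$ and $\Pi'=P-\Pi$. Split $Z=Z_1+Z_2$ with $Z_2=\Pi'Z\Pi'$. Equations (C1) and (C2) give

$$\|\Delta\|_1\le C\sqrt r\,\big(\|\varrho-\varrho_0\|_2+\|Z_1\|_2+\sqrt r\,\|Z_2\|_\infty\big). \tag{C3}$$

For the first part, $\mathbb E\|Z_1\|_2^2\le2\,\mathbb E\|Z\Pi\|_2^2\le2S/N$.

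For the second part we use the matrix Bernstein inequality [19]. It states that independent centered Hermitian $d\times d$ matrices $X_i$ of norm at most $L$ satisfy

$$\mathbb E\Big\|\sum X_i\Big\|_\infty\le\sqrt{2\Big\|\sum\mathbb EX_i^2\Big\|_\infty\ln2d}+\tfrac13L\ln2d .$$

Here $\mathbb E(\Pi'Y_1\Pi')^2\le\Pi'M\Pi'\le S/r$, and Eq. (2) gives

$$\sup|K|\le\frac{\Lambda^2}{2w},\qquad\int dy\,K^2\le\frac{\pi\Lambda^3}{3w^2}.$$

Consequently,

$$\mathbb E\|Z_2\|_\infty\le\sqrt{\frac{2S\ln2d}{rN}}+\frac{Cd\ln2d}{wN}. \tag{C4}$$

It remains to bound $S$. Dropping the inner projector in $Y_1^2$ yields

$$S\le\mathbb E\int dy\,p_\Pi(y,t_1)K^2(y-x_1). \tag{C5}$$

The Fourier transform of $K^2$ is bounded by $\int K^2$, and $|\phi|\le1$. Parseval's identity thus gives

$$S\le\frac{Cd^{3/2}}{w^2}\,\frac1T\int_0^Tdt\int dk\,|\chi_\Pi|\,|\chi_\varrho| .$$

Since $|\chi_\Pi|\le r$ and $|\chi_\varrho|\le1$, the range $|k|\le r^{-1/2}$ contributes at most $2\sqrt r$ to the time-averaged integral. On the remaining range we apply the Cauchy–Schwarz inequality, using Eq. (8) for both $\Pi$ and $\varrho$:

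$$\frac1T\iint|k||\chi_\Pi|^2\le2Br,\qquad\frac1T\iint_{|k|>r^{-1/2}}\frac{|\chi_\varrho|^2}{|k|}\le\ln r+2B .$$

In the second integral we used $|\chi_\varrho|\le1$ for $|k|\le1$, and $1/|k|\le|k|$ otherwise. Hence $S\le Cw^{-2}d^{3/2}\sqrt{r\ln2d}$.

Put $\nu=(rd)^{3/2}\ln^{3/2}(2d)/N$. By Eqs. (C3) and (C4), the stochastic part of the error has mean at most $C(\sqrt\nu+\nu)/w$. This proves the first bound in Eq. (10) for $\nu\le1$. For $\nu>1$ the bound is trivial, since $\|\Delta\|_1\le2$.

For the second bound, use ${\rm Tr}(Z\Delta)\le\|Z\|_2\|\Delta\|_2$ in Eq. (C2). Equations (A2) and (C5), with $\Pi=P$, give $\mathbb E\|Z\|_2^2\le Cd^2/(w^2N)$. Equation (C1) with $r\le d$ completes the proof.

## Appendix D: Calculation of the lower bound

Put $j=\min(r-2,\lfloor d/3\rfloor)\ge r/5$, $m=d-j\ge2j$, and $\delta=10\epsilon\le\frac12$. Let $\mathcal L$ be spanned by the lowest $j$ levels, and $\mathcal U$ by the other $m$ levels of $\mathcal H_d$. Their mean position densities are

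$$p_{\mathcal L}=\frac1j\sum_{n<j}\psi_n^2,\qquad p_{\mathcal U}=\frac1m\sum_{j\le n<d}\psi_n^2 .$$

By Eq. (A2), $p_{\mathcal U}\le C/\sqrt d$. By Eqs. (A3) and (A4), $p_{\mathcal L}$ has mass at most $C/d$ outside $|x|\le C\sqrt{j+\ln d}$. Therefore

$$\int dx\,\min(p_{\mathcal L},p_{\mathcal U})\le C\sqrt{(j+\ln d)/d}. \tag{D1}$$

Draw a Haar-random isometry $J:\mathcal L\to\mathcal U$ and an independent Haar-random rank-two projector $\Sigma$ on $\mathcal U$. The state

$$\varrho=\frac1{2j}\sum_{n<j}|\Psi_n\rangle\langle\Psi_n|+\frac\Sigma4,\qquad\Psi_n=\sqrt{1-\delta^2}\,\psi_n+\delta J\psi_n,$$

has rank at most $r$. At fixed $(x,t)$, Haar invariance gives

$$p_\varrho=\frac{1-\delta^2}2p_{\mathcal L}+\delta\sqrt{1-\delta^2}\sqrt{\frac{m\,p_{\mathcal L}p_{\mathcal U}}j}\;{\rm Re}\,g+\frac{\delta^2m}{2j}p_{\mathcal U}\,\beta+\frac m4p_{\mathcal U}\,\beta' .$$

Here $g$ is a coordinate of a random unit vector in $\mathbb C^m$. The variable $\beta$ has the distribution ${\rm Beta}(j,m-j)$, and $\beta'$, which depends only on $\Sigma$, has the distribution ${\rm Beta}(2,m-2)$.

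We have $\mathbb E({\rm Re}\,g)^2=1/2m$ and ${\rm Var}\,\beta\le j/m^2$. The two variables are uncorrelated, by the symmetry $J\to-J$. Thus

$${\rm Var}_J\,p_\varrho\le\frac{\delta^2p_{\mathcal L}p_{\mathcal U}}{2j}+\frac{\delta^4p_{\mathcal U}^2}{4j}.$$

Let $\bar p=\mathbb E_Jp_\varrho$. Since $\bar p\ge\frac38p_{\mathcal L}+\frac m4p_{\mathcal U}\beta'$ and $\mathbb E(1/\beta')=m-1$,

$$\mathbb E_\Sigma(1/\bar p)\le4/\max(p_{\mathcal L},p_{\mathcal U}).$$

Relative entropy is bounded by the $\chi^2$ divergence. By Eq. (D1), the mutual information $\mathcal I$ between $J$ and the data, given $\Sigma$, therefore obeys

$$\mathcal I\le\sum_{i=1}^N\mathbb E_\Sigma\int dx\,\frac{{\rm Var}_J\,p_\varrho(x,t_i)}{\bar p(x,t_i)}\le\frac{CN}j\left[\delta^2\sqrt{\frac{j+\ln d}d}+\delta^4\right]. \tag{D2}$$

The block of $\varrho$ from $\mathcal L$ to $\mathcal U$ is $\delta\sqrt{1-\delta^2}\,J/2j$. An estimate of $\varrho$ within $\epsilon$ thus determines $J$ within $j/4$ in trace norm. Any two isometries $J,J_0$ compatible with the same estimate satisfy $\|J-J_0\|_1\le j/2$, and hence ${\rm Re\,Tr}\,J_0^\dagger J\ge j/2$.

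Given the preceding columns, each column of $J$ is uniform on the unit sphere of a real space of dimension at least $m$. The moment-generating function of a coordinate on such a sphere is at most $e^{\lambda^2/2m}$. Multiplying over the columns gives

$$\mathbb E\exp(\lambda\,{\rm Re\,Tr}\,J_0^\dagger J)\le e^{j\lambda^2/2m}.$$

The choice $\lambda=m/2$ shows that any fixed estimate succeeds with prior probability at most $e^{-jm/8}$.

Fano's inequality now requires $\mathcal I+\ln2\ge\frac23\cdot\frac{jm}8$. As $jm\ge20$, this implies $\mathcal I\ge jm/24$. Comparison with Eq. (D2) proves Result 4.
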